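\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\tr}{{\rm trace}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sch}{\mathcal{S}}

\title{\bf Nearest Lines in Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
Friedman, Rosana and Sturmfels found $n$ Schubert varieties in $\Gr(2,n)$ whose
Grassmann distance (GD) degree is one. We prove their theorem with one sum of squares and
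one derivative, for subspaces of any dimension. The other Schubert varieties of lines
reduce to rank one approximation. We also show that a generic complete intersection has equal
Euclidean distance (ED) and GD degrees only up to dimension two. This corrects a statement about threefolds.
\end{abstract}

\section{Introduction}
\label{sec1}

A line in $\PP^{n-1}$ is a plane $L \subset \CC^n$, which we present as the column span of an
$n \times 2$ matrix $A$. The maximal minors $x_{rs}$ of $A$ are the Pl\"ucker coordinates of
$L \in \Gr(2,n)$. Orthogonality refers to the bilinear form $u^Tv$, and $||A||^2 = \tr(A^TA)$.
We call $L$ {\em nondegenerate} if $\det(A^TA) \neq 0$. It then has an orthogonal projection matrix
$P = A(A^TA)^{-1}A^T$.

Fix a subvariety $\M \subseteq \Gr(2,n)$, the {\em model}, and a real plane $Y$, the {\em data}.
Let the columns of $B$ be a real orthonormal basis of $Y$, so that $Q = BB^T$ projects onto $Y$.
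Friedman, Rosana and Sturmfels \cite{FRS} study the problem
\begin{equation}
\label{eq:opt}
{\rm Minimize} \quad ||P-Q||^2 \,=\, 4 - 2\,\tr(PQ) \quad \hbox{over the real points $L$ of $\M$}.
\end{equation}
The {\em cut locus} of $Y$ is the hypersurface $\det(A^TB) = 0$. For nondegenerate $L$,
the formulas for $P$ and $Q$ show that lying outside the cut locus is equivalent to each of
\begin{equation}
\label{eq:cut}
QL = Y, \qquad PY = L, \qquad L \cap Y^\perp = 0, \qquad L^\perp \cap Y = 0.
\end{equation}
A {\em GD critical point} is a smooth nondegenerate complex point of $\M$ that is critical
for (\ref{eq:opt}) and satisfies (\ref{eq:cut}). Their number for generic $Y$ is the {\em GD degree}.
This agrees with \cite[Definition 4.2]{FRS}. Indeed, by the Cauchy--Binet formula, the two traces used for
saturation there are $-2\det(A^TA)$ and $-2\det(A^TB)$.
Real data suffice because they are Zariski dense in $\Gr(2,n)$.

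Put $E_i = {\rm span}(e_i,\ldots,e_n)$. For $1 \leq i<j \leq n$, the {\em Schubert variety}
$$ \Sch_{ij} \,\,=\,\, \{\, L \in \Gr(2,n) \,:\, L \subseteq E_i \,\hbox{ and }\, L \cap E_j \neq 0 \,\} $$
is cut out by the $x_{rs}$, $r<s$, with $r<i$ or $s<j$. Our subject is the following result.

\begin{theorem}[{\cite[Theorem 6.6]{FRS}}]
\label{thm:main}
Each of the models $\Sch_{12},\Sch_{23},\ldots,\Sch_{n-1,n}$ and $\Sch_{1n}$ has GD degree one.
For generic data, the unique solution of (\ref{eq:opt}) is the Pl\"ucker vector of $Y$
with all coordinates that vanish on the model replaced by zero.
\end{theorem}

\begin{example}[$n=4$]
Let $Y$ be spanned by $(1,1,1,1)$ and $(0,1,2,3)$. Its Pl\"ucker vector, in lexicographic order,
is $(1,2,3,1,2,1)$. The nearest point in $\Sch_{14}$ is $(0,0,3,0,2,1)$, and the nearest point in
$\Sch_{23}$ is $(0,0,0,1,2,1)$. The squared distances are $3/5$ and $7/5$.
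There are two more critical points on $\Sch_{23}$. Both contain the vector
$(0,1,-2,1) \in Y^\perp$, so they lie in the cut locus.
\end{example}

The proof in \cite{FRS} locates the minimizer by means of principal vectors and an interlacing theorem for
singular values. It then infers the degree from the rationality of the minimizer, which tacitly
requires the family of all GD critical points to be irreducible. Friedman, Ho\c{s}ten and Rosana
\cite[Theorem 1.5]{FHR} extend the result to $\Gr(k,n)$, as a consequence of their work on
products of Grassmannians. Our proof solves the critical equations directly. It needs no
eigenvalues, singular values, irreducibility or auxiliary models.
The minimizers themselves go back at least to Ye and Lim \cite{YL},
and the derivative we take is the standard one, as in \cite{LLY} and \cite[Proposition 4.1]{FRS}.
The shortcut is to substitute $QL=Y$ into that derivative.

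The paper is arranged as follows. Section \ref{sec2} contains the entire proof of
Theorem \ref{thm:main}, which we regard as the main theorem of \cite{FRS}. The later sections are not needed for it.
Section \ref{sec3} treats the remaining $\Sch_{ij}$, with short proofs of \cite[Theorem 7.2]{FHR} and
\cite[Theorem 6.10]{FRS}. Section \ref{sec4} concerns the other general theorem on GD degrees in that article,
\cite[Theorem 4.7]{FRS}. We show that it is false for threefolds, and we prove all its other cases.

\section{GD Degree One}
\label{sec2}

The definitions above apply to subspaces of any dimension $k$, with $||P-Q||^2 = 2k-2\,\tr(PQ)$.
For a coordinate subspace $E$, we write $E$ also for the orthogonal projection onto it.

\begin{proposition}
\label{prop:sub}
Let $\M = \Gr(k,E)$, and suppose that $\dim(EY) = \dim(Y) = k$.
Then $EY$ is the only minimizer and the only GD critical point.
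\end{proposition}

\begin{proof}
For nondegenerate $L \subseteq E$, the matrix $E-P = ({\rm Id}-P)E$ is the orthogonal projection onto
$N = E \cap L^\perp$. Hence
\begin{equation}
\label{eq:equiv}
Y \perp N \quad \Longleftrightarrow \quad (E-P)Q = 0 \quad \Longleftrightarrow \quad L = EY.
\end{equation}
Since $E-P$ and $Q$ are symmetric and idempotent, we have
$$ \tr(PQ) \,\,=\,\, \tr(EQ) \,-\, ||(E-P)Q||^2 . $$
By (\ref{eq:equiv}), the only real point that minimizes the distance is $L = EY$.
This point is therefore critical, and it avoids the cut locus because $PY = EY = L$.

Conversely, let $L$ be any GD critical point, and take $u \in L$ and $w \in N$. The
skew-symmetric matrix $W = wu^T - uw^T$ generates rotations that preserve $E$. Thus $e^{tW}Pe^{-tW}$
is a curve in the model. Its velocity at $t=0$ is $WP-PW = wu^T+uw^T$, so
$$ 0 \,\,=\,\, \tr\bigl((wu^T+uw^T)\,Q\bigr) \,\,=\,\, 2\,w^TQu . $$
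This says that $QL \perp N$. But $QL = Y$ by (\ref{eq:cut}), and so $L = EY$ by (\ref{eq:equiv}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:sub} applies to $\Sch_{i,i+1} = \Gr(2,E_i)$ and generic $Y$.
Passing from $Y$ to $E_iY$ sets the first $i-1$ rows of $B$ to zero. This kills the minors
involving those rows and keeps the others.

Next, $\Sch_{1n} = \{L : e_n \in L\}$. Taking orthogonal complements replaces $(P,Q)$ by
$({\rm Id}-P,{\rm Id}-Q)$. This preserves the distance and the conditions (\ref{eq:cut}), and it
turns $\Sch_{1n}$ into $\Gr(n-2,E)$ with $E = e_n^\perp$. For generic $Y$ we have
$e_n \notin Y^\perp$, so $E$ is injective on $Y^\perp$. By Proposition \ref{prop:sub}, the only
minimizer and the only GD critical point is
$$ (EY^\perp)^\perp \,\,=\,\, \{x : Ex \in Y\} \,\,=\,\, (Y \cap E) \oplus \CC e_n . $$
Choose a basis $y,z$ of $Y$ with $y_n = 0$ and $z_n=1$. Our point is $y \wedge e_n$. This is
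$y \wedge z$ with all coordinates that do not involve the index $n$ set to zero.
\end{proof}

\begin{remark}
For any $k$, the same two steps give GD degree one for $\{L : L \subseteq E\}$ and for
$\{L : L \supseteq E^\perp\}$. The critical points are $EY$ and $(Y \cap E) \oplus E^\perp$.
These models include all Schubert varieties with cyclically adjacent pivots, so we have also proved
\cite[Theorem 1.5]{FHR}.
\end{remark}

\section{The Other Schubert Varieties}
\label{sec3}

Fix $i<j$ and consider the coordinate projections $E = E_i$, $F = E_j$ and $G = E-F$.
We choose the orthonormal columns $y_1,y_2$ of $B$ so that
$B^TGB = {\rm diag}(\sigma_1,\sigma_2)$ with $\sigma_1 \geq \sigma_2$.
The count in the next theorem was predicted in \cite[Conjecture 6.7]{FRS}. It was first proved in
\cite[Theorem 7.2]{FHR}, through the GD degrees of rank two matroid varieties.

\begin{theorem}
\label{thm:two}
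For $1 < j-i < n-1$, the GD degree of $\Sch_{ij}$ is two. For generic data, the GD critical points are
$L_1 = {\rm span}(Ey_1,Fy_2)$ and $L_2 = {\rm span}(Fy_1,Ey_2)$, and $L_1$ solves (\ref{eq:opt}).
\end{theorem}

We shall optimize over bases instead of planes. The lemma below is an instance of the variable
projection principle of Golub and Pereyra \cite{GP}. It leads to the rank one case of
the Eckart--Young theorem \cite[Example 2.3]{DHOST}, whose short computation we include.
Lerario and Rosana \cite{LR} relate the Eckart--Young theorem to Schubert varieties for the geodesic distance.

\begin{lemma}
\label{lem:frames}
Let $\widehat\M$ be the manifold of $n \times 2$ matrices whose columns span a smooth nondegenerate point of $\M$.
Then $L \mapsto PB$ is a bijection from the GD critical points of $\M$ to the critical points of
$A \mapsto ||A-B||^2$ on $\widehat\M$.
\end{lemma}

\begin{proof}
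If $A$ has column span $L$, then Pythagoras' theorem gives
\begin{equation}
\label{eq:pyth}
||A-B||^2 \,=\, ||A-PB||^2 + ||PB-B||^2 \,=\, ||A-PB||^2 + \tfrac12 ||P-Q||^2 .
\end{equation}
Suppose that $A$ is critical. Moving its columns inside $L$ shows that the columns of $A-B$ lie in $L^\perp$,
so $A = PB$. Wherever $A = PB$, the summand $||A-PB||^2$ has zero differential, so $A$ is critical
if and only if $L$ is. Finally, the columns of $PB$ span $L$ exactly when (\ref{eq:cut}) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
A matrix $A$ of rank two represents a point of $\Sch_{ij}$ if and only if $EA = A$ and
${\rm rank}(GA) \leq 1$. As $j-i \geq 2$, this point is smooth exactly when $GA \neq 0$. We have
\begin{equation}
\label{eq:split}
||A-B||^2 \,\,=\,\, ||B-EB||^2 \,+\, ||GA-GB||^2 \,+\, ||FA-FB||^2 .
\end{equation}
Write $GA = ga^T$ with $a \in \CC^2$. Differentiating in $FA$, $g$ and $a$ gives the critical equations
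$$ FA = FB, \qquad GBa = (a^Ta)\,g, \qquad B^Tg = (g^Tg)\,a . $$
Thus $a$ is an eigenvector of $B^TGB$. For generic data we have $\sigma_1 > \sigma_2 > 0$, so we may take
$a = e_1$ or $a = e_2$. The solutions are $A_1 = (Ey_1,Fy_2)$ and $A_2 = (Fy_1,Ey_2)$.
They are real, so they lie in $\widehat\M$ whenever they have rank two, that is, whenever
$Fy_1, Fy_2 \neq 0$.

Since $j-i<n-1$, there is an index $c<n$ outside $\{i,\ldots,j-1\}$. All our conditions hold for
\begin{equation}
\label{eq:witness}
y_1 = (2e_i+e_c+e_n)/\sqrt6, \qquad y_2 = (e_{i+1}-e_c+e_n)/\sqrt3 .
\end{equation}
They also hold for all nearby real data, and these are Zariski dense. By Lemma \ref{lem:frames}, the GD degree is two.

For any real $L \in \Sch_{ij}$, put $A = PB$ and pick a real unit vector $b$ with $GAb=0$. Then
$||GA-GB||^2 \geq ||GBb||^2 \geq \sigma_2$. By (\ref{eq:split}), we get $||A-B|| \geq ||A_1-B||$.
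Now (\ref{eq:pyth}) shows that $L_1$ is optimal.
\end{proof}

For real $L$, let $\lambda \geq \mu$ be the eigenvalues of $B^TPB$. They are the two largest
eigenvalues of $PQ$. As in \cite{FRS}, a model is {\em snug} if, for all data, the compact set of its pairs
$(\lambda,\mu)$ has only one Pareto optimal point. Equivalently, one point of the model maximizes both $\lambda$ and $\mu$.
We write $\lambda_k$ for the $k$th largest eigenvalue of a matrix.

\begin{theorem}[{\cite[Theorem 6.10]{FRS}}]
On $\Sch_{ij}$ we have $\lambda \leq \lambda_1(QE)$ and $\mu \leq \min(\lambda_2(QE),\lambda_1(QF))$.
The following are equivalent: {\rm (a)} $i=1$ or $j=i+1$;
{\rm (b)} for all data, some point attains both bounds; {\rm (c)} $\Sch_{ij}$ is snug.
\end{theorem}

\begin{proof}
The two bounds involving $E$ hold because $B^T(E-P)B$ is positive semidefinite. A real unit vector
$f \in L \cap F$ gives $\mu \leq f^TQf \leq \lambda_1(QF)$.

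Assume (a). By compactness, it suffices to prove (b) for generic data. If $j=i+1$, then $L = EY$
satisfies $B^TPB = B^TEB$. If $i=1$, then $B^TFB = {\rm diag}(1-\sigma_1,1-\sigma_2)$, so $y_1 \perp Fy_2$.
The plane spanned by these two vectors has $\lambda = 1$ and $\mu = 1-\sigma_2 = \lambda_1(QF)$.

Clearly (b) implies (c). If (a) fails, take the data (\ref{eq:witness}) with $c=1$.
The plane $L_1$ maximizes $\lambda+\mu$, and there $B^TPB = A_1^TA_1 = B^TEB - {\rm diag}(0,\sigma_2)$.
The off-diagonal entry is nonzero and $\sigma_2>0$, so $\lambda < \lambda_1(QE)$ at $L_1$.
However, the maximum of $\lambda$ is $\lambda_1(QE)$, because every real vector in $E$ lies in some real
point of $\Sch_{ij}$. Hence (c) fails.
\end{proof}

\section{Generic Complete Intersections}
\label{sec4}

For a symmetric $n \times n$ matrix $R$, write
$$ \phi_R \,=\, \tr(PR) \,=\, s_R/q, \qquad q = \det(A^TA), \qquad s_R = \tr\bigl({\rm adj}(A^TA)\,A^TRA\bigr). $$
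Both $q$ and $s_R$ are quadrics in the Pl\"ucker coordinates. The {\em ED degree} of a smooth model
$\M$ is the number of critical points of $\phi_R$ on $\M \setminus \{q=0\}$ for generic $R$.

Let $K$ be the critical set of $\phi_Q$ on the whole Grassmannian. Its points other than $Y$ are called
{\em extraneous} in \cite{FRS}. The derivative of $\phi_Q$ along $e^{tW}Pe^{-tW}$ is $\tr(W(PQ-QP))$,
so $K$ is defined by $PQ=QP$. It consists of $Y$, the nondegenerate planes that meet both $Y$ and $Y^\perp$,
and the nondegenerate planes in $Y^\perp$. The last two pieces have codimension $n-2$ and $4$, and they
lie in the cut locus. The values of $\phi_Q$ on the three pieces are $2,1,0$.

\begin{theorem}
\label{thm:ci}
Let $n \geq 6$, and let $\M \subseteq \Gr(2,n)$ be cut out by $r$ generic forms of positive degrees, so that
$m = \dim(\M) = 2n-4-r$. The GD degree of $\M$ equals its ED degree if $m \leq 2$, and it is strictly smaller if
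$m \geq 3$. If $m \geq 4$, then the critical set of $\phi_Q$ on $\M$ has extraneous components of dimension $m-4$.
\end{theorem}

This agrees with \cite[Theorem 4.7]{FRS} except for $m=3$, where equality is asserted there.
Threefolds have no extraneous critical points, but they lose critical points to the quadric $\{q=0\}$
as $R$ tends to $Q$. A comparison of the two degrees in $\Gr(k,n)$ appears in \cite[Section 4]{FHR};
we have not checked how it relates to Theorem \ref{thm:ci}.

By orthogonal symmetry, we may fix $Y$ first and then choose the forms $f = (f_1,\ldots,f_r)$.
We use two standard facts. The first is Bertini's theorem: a generic member of a base point free linear system
on a smooth variety is smooth. Thus $\M$ is transverse to any fixed smooth locally closed subvariety.
Being cut out by generic hypersurfaces, it meets that subvariety exactly when the codimension is at most $m$.
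The second is that an isolated solution of $d$ holomorphic equations in $d$ unknowns persists under
small perturbations of the equations \cite[Section 5.2]{GH}.

\begin{lemma}
\label{lem:morse}
The critical points of $\phi_Q$ on $\M$ outside $K$ are finite in number, have invertible Hessian,
and avoid the cut locus.
\end{lemma}

\begin{proof}
There are none if $r=0$, so let $r \geq 1$. Let $V$ be the vector space of all tuples $f$, and fix a
nondegenerate $L \notin K$. The value and the differential of $f$ at $L$ can be prescribed freely, and
$d\phi_Q(L) \neq 0$. On the open set where $df(L)$ has rank $r$, the conditions
$f(L)=0$ and $d\phi_Q|_{\ker df(L)} = 0$ are therefore $r+m = \dim \Gr(2,n)$ equations on $f$ with independent
differentials. So the pairs $(f,L)$ that satisfy them form a smooth variety of dimension $\dim V$,
whose part over the cut locus has smaller dimension. By generic smoothness, its fiber over a generic $f$ is
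finite, reduced and disjoint from that part. A reduced critical point has invertible Hessian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ci}]
The GD critical points are those in Lemma \ref{lem:morse}, unless $r=0$. In that case the only one is $Y$, and
its Hessian is invertible too. By the implicit function theorem, for $R$ near $Q$ there is
exactly one critical point of $\phi_R$ near each GD critical point. We must decide whether a generic such $R$ has any others.

\smallskip
{\em Suppose that $m \geq 4$.} The critical set of $\phi_Q$ on $\M$ is the union of $\M \cap K$ and a finite set.
The nondegenerate planes in $\M \cap \Gr(2,Y^\perp)$ give components of dimension $m-4$.
The real tuples $f$ whose restriction to $\Gr(2,Y^\perp)$ has a transverse real zero form a nonempty open set
in the Euclidean topology. That set is Zariski dense, so we may take our generic $f$ in it.
The minimum of $\phi_Q$ on the compact manifold $\M_\RR$ is then $0$, and it is attained only in $\Gr(2,Y^\perp)$.
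As generic real matrices $R$ tend to $Q$, the minimizers of $\phi_R$ on $\M_\RR$ therefore approach the cut locus.
They are additional critical points.

\smallskip
{\em From now on $m \leq 3$}, so $\M \cap K = \emptyset$. Write $\{q=0\} = D \cup \Sigma$, where $A^TA$ has rank one on $D$
and vanishes on $\Sigma$. The map $A \mapsto A^TA$ is a submersion on matrices of rank two. Hence
$dq \neq 0$ on $D$, and $\Sigma$ has codimension $3$. Each $L \in D$ has a basis $u,v$ with
$u^Tu=1$ and $u^Tv=v^Tv=0$, and in this basis $s_R = v^TRv$.
The map $L \mapsto [v]$ from $D$ to the quadric $\{v^Tv=0\} \subset \PP^{n-1}$ is a surjective submersion,
since it is ${\rm O}(n,\CC)$-equivariant and the quadric is one orbit.
On that quadric, $v^TQv$ has a singular zero precisely at the eigenvectors of $Q$. So the singular zeros of $s_Q|_D$ form the set
$$ T \,\,=\,\, \{\, L \in D \,:\, v \in Y^\perp \,\hbox{ or }\, v \in Y \,\}. $$
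Its largest part, where $v \in Y^\perp$, has codimension $2$ in $D$ and codimension $3$ in $\Gr(2,n)$.

Let $Z_R \subset \M \times \PP^1$ consist of all $(L,[a:b])$ such that $(as_R+bq)|_\M$ has a singular zero at $L$.
Locally, this is a system of $m+1$ equations in $m+1$ unknowns. Since $\M$ is transverse to $D$,
at most one point of $Z_R$ lies over any $L \notin \Sigma$. There is such a point exactly when
\begin{itemize}
\item[(i)] $q(L) \neq 0$ and $L$ is critical for $\phi_R$ on $\M$, or
\item[(ii)] $L$ is a singular zero of $s_R|_{\M \cap D}$.
\end{itemize}
For generic $R$, Bertini's theorem excludes (ii), because the quadrics $v^TRv$ have no base points.
For $R=Q$, case (ii) holds exactly on $\M \cap T$, because $\M$ is transverse to the smooth variety
$\{s_Q=0\} \cap (D \setminus T)$.

If $m \leq 2$, then $\M$ misses $\Sigma$ and $T$, so $Z_Q$ consists of the GD critical points alone.
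As $\M \times \PP^1$ is compact, all of $Z_R$ is close to $Z_Q$ when $R$ is close to $Q$.
There are no additional critical points, and the two degrees agree.

If $m=3$, then $\M \cap T$ is finite and nonempty. The set $Z_Q$ is finite over $\M \setminus \Sigma$, so each of its
points over $\M \cap T$ is isolated. Such a point persists to a nearby point of $Z_R$.
For generic $R$, the latter must be of type (i). It is an additional critical point.
\end{proof}

\begin{example}[$n=6$]
Let $Y = {\rm span}(e_1,e_2)$. The plane spanned by $e_1+e_5$ and $e_3+\sqrt{-1}\,e_4$ lies in $T$.
It is not $Q$-invariant, so it is not in the closure of $K$. Here $\dim(T) = 5$ and $\dim(K) = 4$.
A section of $\Gr(2,6)$ by five generic hyperplanes misses $K$ but meets $T$, and its GD degree is smaller than its ED degree.
\end{example}

\begin{thebibliography}{9}
\small

\bibitem{DHOST}
J.~Draisma, E.~Horobe\c{t}, G.~Ottaviani, B.~Sturmfels and R.~Thomas:
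{\em The Euclidean distance degree of an algebraic variety},
Foundations of Computational Mathematics {\bf 16} (2016) 99--149.

\bibitem{FHR}
H.~Friedman, S.~Ho\c{s}ten and A.~Rosana:
{\em Euclidean distance optimization within the Grassmannian}, {\tt arXiv:2610.02018}.

\bibitem{FRS}
H.~Friedman, A.~Rosana and B.~Sturmfels:
{\em Distance optimization in the Grassmannian of lines}, {\tt arXiv:2601.22843}.

\bibitem{GP}
G.~Golub and V.~Pereyra:
{\em The differentiation of pseudo-inverses and nonlinear least squares problems whose variables separate},
SIAM Journal on Numerical Analysis {\bf 10} (1973) 413--432.

\bibitem{GH}
P.~Griffiths and J.~Harris: {\em Principles of Algebraic Geometry}, Wiley, New York, 1978.

\bibitem{LLY}
Z.~Lai, L.-H.~Lim and K.~Ye:
{\em Euclidean distance degree in manifold optimization}, {\tt arXiv:2502.10336}.

\bibitem{LR}
A.~Lerario and A.~Rosana: {\em The Grassmann distance complexity}, {\tt arXiv:2411.16589}.

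\bibitem{YL}
K.~Ye and L.-H.~Lim:
{\em Schubert varieties and distances between subspaces of different dimensions},
SIAM Journal on Matrix Analysis and Applications {\bf 37} (2016) 1176--1197.

\end{thebibliography}

\end{document}
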